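\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}_3}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[Additive Fano threefolds by adjunction]{Additive Fano threefolds by adjunction on the boundary}
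\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and Montero which lists the smooth Fano threefolds that compactify $\Ga^3$ equivariantly. The proof uses no classification of Fano threefolds. The nineteen families are found by contracting the extremal rays on which $K+2\Delta$ is negative, where $\Delta$ is the reduced boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this article are complex.

\medskip

The problem of describing the smooth compactifications of affine space goes back to Hirzebruch \cite{Hir54}. In its equivariant form, one asks that the translations of $\mathbf{A}^n=\Ga^n$ extend to the compactification, which is then called an \emph{additive variety}. Such varieties are also of arithmetic interest, since Chambert-Loir and Tschinkel \cite{CLT02} determined the asymptotics of their rational points of bounded height.

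The foundations of the subject are due to Hassett and Tschinkel \cite{HT99}, who showed that $\PP^3$ and the quadric $\QQ$ are the only smooth additive threefolds of Picard number one. Huang and Montero \cite{HM20} then found all the remaining additive Fano threefolds. Later work treats Fano manifolds of high index \cite{FM19} and del Pezzo fibrations \cite{Nag19}; see \cite{AZ22} for a survey. Our purpose is to give a new proof of the three-dimensional classification. In the statement, $V_7$ is the blow-up of $\PP^3$ at a point $p$, and all centers are smooth.

\begin{mainthm*}[Hassett \& Tschinkel, Huang \& Montero]
A smooth Fano threefold is an equivariant compactification of $\Ga^3$ if and only if it is isomorphic to one of the following.
\begin{enumerate}
\item $\PP^3$.
\item The smooth quadric $\QQ\subseteq\PP^4$.
\item $\II_{28}$: $\PP^3$ blown up along a plane cubic.
\item $\II_{30}$: $\PP^3$ blown up along a conic.
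\item $\II_{31}$: $\QQ$ blown up along a line.
\item $\II_{33}$: $\PP^3$ blown up along a line.
\item $\II_{34}=\PP^1\times\PP^2$.
\item $\II_{35}=V_7\cong\PP(\OO_{\PP^2}\oplus\OO_{\PP^2}(1))$.
\item $\II_{36}=\PP(\OO_{\PP^2}\oplus\OO_{\PP^2}(2))$.
\item $\III_{23}$: $V_7$ blown up along the strict transform of a conic through $p$.
\item $\III_{26}$: $V_7$ blown up along the preimage of a line not through $p$.
\item $\III_{27}=\PP^1\times\PP^1\times\PP^1$.
\item $\III_{28}=\PP^1\times\FF_1$.
\item $\III_{29}$: $V_7$ blown up along a line of the exceptional plane.
\item $\III_{30}$: $V_7$ blown up along the strict transform of a line through $p$.
\item $\III_{31}=\PP(\OO_{\PP^1\times\PP^1}\oplus\OO_{\PP^1\times\PP^1}(1,1))$.
\item $\IV_{10}=\PP^1\times\mathbf{S}_7$.
\item $\IV_{11}$: $\PP^1\times\FF_1$ blown up along $\{t\}\times e$, where $e$ is the $(-1)$-curve.
\item $\IV_{12}$: $\II_{33}$ blown up along two non-trivial fibers of $\II_{33}\to\PP^3$.
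\end{enumerate}
\end{mainthm*}

The proof in \cite{HM20} goes through the 88 families of Mori and Mukai \cite{MM81}. It relies on Kishimoto's classification of compactifications of contractible threefolds \cite{Kis05}, on the list of toric Fano threefolds, and on separate results about additive actions on projective spaces, quadrics, toric varieties and flag varieties. One can also approach the theorem through the automorphism groups computed by Cheltsov, Przyjalkowski and Shramov \cite{CPS19}, but that computation again runs through the Mori--Mukai tables.

None of these results is used here, and the Mori--Mukai numbers serve only as names. Besides textbook material, we need Mori's description of extremal contractions of smooth threefolds, the Kobayashi--Ochiai theorem and Blanchard's lemma. The case of Picard number one is proved along the way.

\subsection*{Methods and outline of the article}

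Let $X$ be an additive Fano threefold with reduced boundary $\Delta=\sum D_i$. Then $-K_X\sim\sum a_iD_i$ with all $a_i\geq2$, so $K_X+2\Delta$ is either trivial or not nef. The main observation is that $\Delta$ is nef as soon as no birational extremal contraction sends a divisor to a point. In that case the birational contractions which are negative for $K+2\Delta$ are blow-ups of centers along which the boundary has multiplicity one, and they lead to one of four models. Each such blow-up creates a coefficient $a_i$ smaller than the one it starts from. Since the coefficients cannot fall below $2$, it is easy to recover $X$ from its model. The outcome is as follows, where $W=\PP(\OO_{\PP^1}(1)^{\oplus2}\oplus\OO_{\PP^1})$.
\[
\begin{array}{c|l}
\text{Model}&\text{Fano threefolds}\\ \hline
\PP^3&\PP^3,\ \II_{28},\ \II_{30},\ \II_{33},\ \II_{35},\ \III_{23},\ \III_{26},\ \III_{30},\ \IV_{12}\\
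\QQ&\QQ,\ \II_{31}\\
\PP^1\times\PP^2&\II_{34},\ \III_{28},\ \IV_{10}\\
W&\III_{31},\ \IV_{11}
\end{array}
\]
The case $K_X+2\Delta\sim0$ adds $\III_{27}$, and divisors contracted to a point add $\II_{36}$ and $\III_{29}$.

Several ingredients come from earlier work. The inequality $a_i\geq2$ is from \cite{HT99}. The divisor $K_X+2\Delta$ is used in \cite{HM20}, in an argument inspired by \cite{Kis05}, to exclude the single family $\III_2$. Contracting the rays on which a nef divisor vanishes is the usual reduction in adjunction theory \cite{Fuj89}. The argument of \S\ref{ss:point} adapts that of Bonavero, Campana and Wi\'sniewski \cite{BCW02}; see also \cite[Proposition 5]{Tsu06} and \cite[Lemma 3.1]{CD15}.

We study the boundary in \S\ref{s:boundary}, recall Mori's theorem in \S\ref{s:mori} and describe the actions on the quadric in \S\ref{s:quadric}. The Main Theorem is proved in \S\ref{s:main}, and \S\ref{s:further} comments on higher dimensions.

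\section*{Notation}

We put $G=\Ga^3$, with coordinates $x,y,z$. An \emph{additive threefold} is a smooth projective threefold containing $G$ as an open subset, to which the translation action extends. We write $\rho$ for the Picard number, and $\FF_1$, $\mathbf{S}_7$ for the blow-ups of $\PP^2$ at one and two points. Curves are irreducible and complete. The \emph{degree} of a curve $\Gamma$ on a smooth threefold $Y$ always means $-K_Y\cdot\Gamma$.

Projective bundles parametrize quotients. Recall that a $\PP^1$-bundle which has a section with normal bundle $N$ is isomorphic to $\PP(\OO\oplus N)$ if $H^1(N^{-1})=0$. For the cone and basepoint-free theorems we refer to \cite{KM98}.

\section{Geometry of the boundary and equivariant blow-ups}\label{s:boundary}

Let $Y$ be an additive threefold. As $G$ is affine, $Y\setminus G$ is the support of a reduced divisor $\Delta_Y=D_1+\dots+D_\rho$. Its components are $G$-invariant, and it contains every proper closed invariant subset. The $D_i$ form a basis of $\Pic(Y)$, because $\CC[x,y,z]$ is factorial and its units are constant. We call \emph{weight} of $D_i$ the order $a(D_i)$ of the pole of $dx\wedge dy\wedge dz$ along $D_i$. Thus
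\begin{equation}\label{eq:K}
-K_Y\sim\sum a(D_i)D_i.
\end{equation}
The first assertion in each of the next two lemmas, and the idea of its proof, are due to Hassett and Tschinkel \cite[Theorems 2.5 and 2.7]{HT99}. Poles of linear forms also play a role in \cite{CLT02}.

\begin{lemma}\label{l:sections}
Let $A=\sum n_iD_i$. If $h^0(A)\geq1$, then all $n_i\geq0$. If $h^0(A)\geq2$, then $H^0(Y,\OO_Y(A))\subseteq\CC[x,y,z]$ contains a non-zero linear form.
\end{lemma}

\begin{proof}
This finite-dimensional space of polynomials is stable under translations, hence under partial derivatives. So it contains $1$ if it is non-zero, and it contains a polynomial of degree one if it contains a non-constant polynomial.
\end{proof}

\begin{lemma}\label{l:weight}
Every boundary component $D$ has weight $a(D)\geq2$. If $a(D)=2$, then linear forms have at most simple poles along $D$, and those with no pole along $D$ form a subspace of codimension at most one.
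\end{lemma}

\begin{proof}
Choose local coordinates $t_1,t_2,t_3$ at a general point of $D$, with $D=\{t_1=0\}$. The vector fields $\partial_x,\partial_y,\partial_z$ are regular on $Y$ and tangent to $D$. Hence their matrix $M$ in the basis $t_1\partial_{t_1},\partial_{t_2},\partial_{t_3}$ has regular entries, and
\[
\ord_D(\det M)=a(D)-1.
\]
Let $q\in D$ be general. Its stabilizer $G_q$ has dimension $s\geq1$. If $\xi\in\operatorname{Lie}(G_q)$, the coefficients of $\partial_{t_2}$ and $\partial_{t_3}$ in $\xi$ vanish at $q$. So does the coefficient of $t_1\partial_{t_1}$: its value gives the action of $\xi$ on the normal line to $D$ at $q$, and $G_q$ is unipotent. Thus $M$ has corank at least $s$ along $D$, and $a(D)-1\geq s\geq1$.

Suppose that $a(D)=2$. Then $s=1$, so $G$ has a dense orbit in $D$. Moreover $M^{-1}$ has at most simple poles along $D$, and hence so does $t_1\partial_{t_1}u$ for every linear form $u$. If $u$ has a pole along $D$, then $t_1\partial_{t_1}u$ has a pole of the same order, so this order is one.

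Finally, let $u,v$ be linear forms which both have a pole along $D$. A translation adds constants to $u$ and $v$, which does not change $(u/v)|_D$. This rational function on $D$ is therefore invariant, hence equal to a constant $c$. Then $u-cv$ has no pole along $D$.
\end{proof}

We use the following form of Blanchard's lemma \cite[Theorem 7.2.1]{Bri17}.

\begin{thm}[Blanchard's lemma]\label{t:blanchard}
Let $f:Y'\to Y$ be a proper morphism of varieties with $f_*\OO_{Y'}=\OO_Y$. Every action of a connected algebraic group on $Y'$ descends to a unique action on $Y$ for which $f$ is equivariant.
\end{thm}

Let $f:Y'\to Y$ be the blow-up of a smooth projective threefold along a point or a smooth curve $Z$, with exceptional divisor $E$. If $Y'$ is additive, then $Y$ is additive by Theorem \ref{t:blanchard}, and $Z$ is invariant. Conversely, an action on $Y$ which preserves $Z$ lifts to $Y'$. In this situation strict transforms keep their weights, and
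\begin{align}
a(E)&=\sum a(D_i)\mult_Z(D_i)-(\operatorname{codim}Z-1),\label{eq:weight}\\
f^*\Delta_Y&=\Delta_{Y'}+(\mult_Z(\Delta_Y)-1)E.\label{eq:Delta}
\end{align}

\begin{defn}[Tower]
Such an equivariant blow-up is \emph{simple} if $\mult_Z(\Delta_Y)=1$, that is, if $f^*\Delta_Y=\Delta_{Y'}$. We say that $X$ is a \emph{tower over $Y$} if it is obtained from $Y$ by a sequence, possibly empty, of simple blow-ups.
\end{defn}

\section{Mori's extremal contractions}\label{s:mori}

The following statement is contained in \cite[Theorem 3.3, Corollary 3.4, Theorem 3.5]{Mor82}.

\begin{thm}[Mori]\label{t:mori}
Let $Y$ be a smooth projective threefold and let $\varphi:Y\to Y'$ be the contraction of a $K_Y$-negative extremal ray $R$. Then $\varphi$ is of one of the following types.
\begin{description}
\item[E1, E2] $Y'$ is smooth, and $\varphi$ is the blow-up of a smooth curve, respectively of a point.
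\item[E3--E5] $\varphi$ is birational and sends its exceptional divisor to a point. This divisor is a smooth quadric or a quadric cone with normal bundle $\OO(-1)$, or a plane with normal bundle $\OO(-2)$. Its lines have degree $1$.
\item[C] $Y'$ is a smooth surface and $\varphi$ is a conic bundle.
\item[D] $Y'$ is a smooth curve and the general fiber is a del Pezzo surface. If this surface is $\PP^2$, then $\varphi$ is a $\PP^2$-bundle.
\item[F] $Y'$ is a point and $\rho(Y)=1$.
\end{description}
\end{thm}

On a Fano threefold, the cone of curves is spanned by finitely many such rays. A prime divisor which is not nef is negative on one of them, and is then the exceptional divisor of its contraction. We also need a standard remark (cf.\ \cite{MM83,BCW02}).

\begin{lemma}\label{l:degree}
Let $f:X\to Y$ be a birational morphism of smooth projective threefolds, with $X$ Fano. Let $B\subseteq Y$ be the closed set, of dimension at most one, over which $f$ is not an isomorphism. Then every curve of degree $1$ which meets $B$ is contained in $B$.
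\end{lemma}

\begin{proof}
The divisor $K_X-f^*K_Y$ is effective with support $f^{-1}(B)$. If the curve were not contained in $B$, its strict transform would have degree at most $0$.
\end{proof}

\section{Additive actions on the quadric threefold}\label{s:quadric}

Let $v\in\CC^5$ be a non-zero isotropic vector for the form defining $\QQ$. Its stabilizer in $\operatorname{Aut}(\QQ)=\SO_5$ is $T_v\rtimes\SO_3$, where $T_v\cong v^\perp/\CC v$ is the standard representation of $\SO_3$. The vector group $T_v$ acts simply transitively on the complement of the cone cut out on $\QQ$ by $v^\perp$. An element $\tau\in T_v$ acts on $v^\perp$ by $w\mapsto w-\langle\tau,w\rangle v$. Hence the $T_v$-invariant curves on $\QQ$ are exactly the lines through $[v]$.

The next lemma is known (\cite[Theorem 6.1]{HT99}, \cite{Sha09}), and has a short direct proof.

\begin{lemma}\label{l:quadric}
For every additive structure on $\QQ$ we have $G=T_v$ for some $v$.
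\end{lemma}

\begin{proof}
By Borel's theorem $G$ fixes a point $[v]\in\QQ$. Being unipotent, it fixes $v$. Suppose that its image in $\SO_3$ is non-trivial. This image is unipotent, hence one-dimensional, so $G\cap T_v$ is a plane. As $G$ is commutative, the image fixes this plane pointwise. But the fixed vectors of a non-trivial unipotent element of $\SO_3$ form a line. Hence $G\subseteq T_v$, and the dimensions agree.
\end{proof}

\section{Additive Fano threefolds}\label{s:main}

\subsection{Construction of the actions}

\begin{propo}\label{p:existence}
Every threefold listed in the Main Theorem is additive.
\end{propo}

\begin{proof}
For any plane $\Pi\subseteq\PP^3$, the translations of $\PP^3\setminus\Pi$ fix $\Pi$ pointwise. For each of
\[
\II_{28},\ \II_{30},\ \II_{33},\ \II_{35},\ \III_{23},\ \III_{26},\ \III_{30},\ \IV_{12}
\]
the images in $\PP^3$ of all the centers lie in one plane $\Pi$. The successive centers are then invariant, and the action lifts. It also lifts to $\III_{29}$, because every line in the exceptional plane of $V_7$ is cut out by the strict transform of a plane $\Pi$ through $p$. For $\QQ$ and $\II_{31}$ we use $T_v$, with $[v]$ on the line to be blown up.

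The surfaces $\PP^2$, $\FF_1$ and $\mathbf{S}_7$ are additive, since translations of the plane fix the points at infinity. This gives the products $\II_{34}$, $\III_{28}$ and $\IV_{10}$, and $\III_{27}$ is clear. For $\IV_{11}$ we let $\Ga$ act on $\PP^1$ with fixed point $t$, so that $\{t\}\times e$ is invariant.

Finally, $\II_{36}$ and $\III_{31}$ are the fiberwise compactifications of line bundles $\OO_S(A)$, where $S$ is an additive surface and $A$ is effective and supported on its boundary. The group $\Ga^2$ acts on $\OO_S(A)$ and preserves the canonical section $\sigma$. Together with the fiberwise translations by multiples of $\sigma$, this gives an additive structure.
\end{proof}

\subsection{Threefolds with all weights equal to two}

\begin{propo}\label{p:two}
Let $X$ be an additive Fano threefold whose boundary components are all nef and of weight $2$. Then $X\cong\PP^1\times\PP^1\times\PP^1$.
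\end{propo}

\begin{proof}
By the basepoint-free theorem, a multiple of each $D_i$ moves. Lemmas \ref{l:sections} and \ref{l:weight} then give a linear form $u_i$ with polar divisor exactly $D_i$. These forms are linearly independent, so $\rho\leq3$. On the other hand, every non-zero linear form has a pole, so the $\rho$ subspaces given by Lemma \ref{l:weight} intersect in zero. Hence $\rho=3$, and $u_1,u_2,u_3$ are coordinates on $G$.

Let $\{i,j,k\}=\{1,2,3\}$. By Lemma \ref{l:sections}, no divisor $m(D_i+D_j)-D_k$ has a section. The nef divisor $D_i+D_j$ is therefore not big, and $(D_i+D_j)^3=0$. All terms in the expansion are non-negative, so they vanish, and we get $D_i^2\cdot\Delta_X=0$. As $2\Delta_X\sim-K_X$ is ample, the zero divisor and the polar divisor of $u_i$ are disjoint. Thus $(u_1,u_2,u_3)$ is a birational morphism $X\to(\PP^1)^3$. It pulls $\OO(1,1,1)$ back to the ample divisor $\Delta_X$, so it is finite, and hence an isomorphism.
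\end{proof}

\begin{cor}\label{c:rho1}
An additive threefold $Y$ with $\rho(Y)=1$ is $\PP^3$ or $\QQ$, and $\Delta_Y$ is a hyperplane section, of weight $4$ or $3$ respectively.
\end{cor}

\begin{proof}
Here $\Delta_Y$ is ample and $-K_Y\sim a\Delta_Y$. We have $a\geq3$ by Lemma \ref{l:weight} and Proposition \ref{p:two}. By Kobayashi and Ochiai \cite{KO73}, a smooth threefold with $-K\sim aH$, where $H$ is ample and $a\geq3$, is $\PP^3$ or $\QQ$ with $H$ the hyperplane class.
\end{proof}

\subsection{Threefolds with a divisor contracted to a point}\label{ss:point}

\begin{lemma}\label{l:rankone}
Let $Y$ be an additive Fano threefold with $\rho(Y)\geq2$. Let $E$ be a boundary component whose curves are all numerically proportional in $Y$. There is an extremal ray $R$ with $E\cdot R>0$. It contains no curve of $E$, and one of the following holds.
\begin{enumerate}
\item $R$ is of type E1.
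\item $R$ defines a $\PP^1$-bundle $Y\to\PP^2$. The boundary consists of $E$, which is a section of weight $2$, and of the preimage of a line.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $E$ is positive on some curve, hence on some extremal ray $R$. Let $\varphi:Y\to Y'$ be its contraction. If $R$ contained a curve of $E$, then $\varphi(E)$ would be a point. We would get $E\cdot R<0$ if $\varphi$ is birational, and $E\cdot R=0$ otherwise. So $\varphi|_E$ is finite. A surface in a fiber of $\varphi$ would meet $E$, and would do so along a curve. Hence $R$ is of type E1 or C.

In type C, a general fiber $\ell$ satisfies $2=\sum a(D_i)\,D_i\cdot\ell$ with all $D_i\cdot\ell\geq0$. Thus $a(E)=2$, $E\cdot\ell=1$, and the other components are trivial on $R$. All curves in $R$ then have even degree, so no conic degenerates. The finite birational morphism $E\to Y'$ is an isomorphism. The smooth surface $Y'$ is unirational and has Picard number one, so it is $\PP^2$. The second boundary component is the preimage of a curve, which is a line because the two components generate $\Pic(Y)$.
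\end{proof}

\begin{propo}\label{p:point}
Let $X$ be an additive Fano threefold with an extremal ray of one of the types E2--E5. Then $X$ is one of $\II_{35}$, $\II_{36}$, $\III_{26}$, $\III_{29}$, or it is a tower over $\PP^3$ or $\QQ$.
\end{propo}

\begin{proof}
The exceptional divisor $E$ is invariant by Theorem \ref{t:blanchard}, so Lemma \ref{l:rankone} applies to it. In case (2), $E$ is a plane with normal bundle $\OO(-1)$ or $\OO(-2)$, and $X$ is $\II_{35}$ or $\II_{36}$.

In case (1), $X$ is the blow-up of an additive threefold $Y$ along a smooth curve $Z$. The image $E'$ of $E$ is a boundary component containing $Z$, and its curves are numerically proportional. Every curve of $Y$ other than $Z$ has positive degree, because its strict transform does. So has $Z$, which is proportional to the other curves of $E'$. As $\NE(Y)$ is the image of the polyhedral cone $\NE(X)$, Kleiman's criterion shows that $Y$ is Fano.

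If $\rho(Y)=1$, then $Y$ is $\PP^3$ or $\QQ$ by Corollary \ref{c:rho1}. Its boundary is a hyperplane section and has at most one singular point, so the blow-up is simple.

If $\rho(Y)\geq2$, we apply Lemma \ref{l:rankone} to $E'$ and get a ray $R'$. Suppose that $R'$ is of type E1. Its exceptional divisor is distinct from $E'$ and meets it. It is therefore positive on some curve of $E'$, and hence on $Z$. Then $Z$ meets a curve of degree $1$ in $R'$. This curve is not $Z$, since $R'$ contains no curve of $E'$, and we contradict Lemma \ref{l:degree}.

So $Y$ is as in case (2). If $Z$ lay only on $E'$, formula \eqref{eq:weight} would produce a component of weight $1$. Hence $Z$ is the line of $E'\cong\PP^2$ cut out by the other boundary component. It follows that $E\cong\PP^2$ and $N_{E/X}\cong N_{E'/Y}(-1)$, so $N_{E'/Y}$ is $\OO(-1)$ or $\OO$. In the first case $Y=V_7$ with exceptional plane $E'$, and $X$ is $\III_{29}$. In the second case $X$ is the blow-up of $\PP^1\times\PP^2$ along a line in a fiber $\{t\}\times\PP^2$. This is $\III_{26}$, whose morphism to $\PP^1\times\PP^2$ is given by the projections of $\PP^3$ from the line and from the point.
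\end{proof}

\subsection{Reduction to four models}

\begin{propo}\label{p:reduction}
Let $X$ be an additive Fano threefold with no extremal ray of type E2--E5. Then $X\cong(\PP^1)^3$, or $X$ is a tower over one of the following additive threefolds.
\begin{enumerate}
\item $\PP^3$ or $\QQ$.
\item $\PP^1\times\PP^2$, with boundary components $S=\PP^1\times(\text{line})$ of weight $3$ and $F=\{\infty\}\times\PP^2$ of weight $2$.
\item $W=\PP(\OO_{\PP^1}(1)^{\oplus2}\oplus\OO_{\PP^1})$, with boundary components a subbundle $S=\PP(\OO_{\PP^1}(1)\oplus\OO_{\PP^1})$ and a fiber $F$, both of weight $3$.
\end{enumerate}
\end{propo}

\begin{proof}
Suppose first that all weights equal $2$. Then all curves have even degree, so there is no ray of type E1 either. Hence every prime divisor is nef, and Proposition \ref{p:two} applies. From now on we assume that some weight is at least $3$.

We claim that $\Delta_X$ is nef. A ray of fiber type contains a curve not lying in $\Delta_X$, so it suffices to consider a ray of type E1. Let $\ell$ be a general fiber of its exceptional divisor $E$. By \eqref{eq:K},
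\[
1=-a(E)+\sum_{D_i\neq E}a(D_i)\,D_i\cdot\ell .
\]
The numbers $D_i\cdot\ell$ in this sum are non-negative, and one of them must be positive. As $E\cdot\ell=-1$, we get $\Delta_X\cdot\ell\geq0$.

Write $X$ as a tower $f:X\to Y$ with $\rho(Y)$ as small as possible. The threefold $Y$ need not be Fano, but $\Delta_Y$ is nef because $f^*\Delta_Y=\Delta_X$. By \eqref{eq:weight} a simple blow-up does not increase the largest weight, so some weight of $Y$ is at least $3$. Thus $-(K_Y+2\Delta_Y)$ is equivalent to a non-zero effective divisor, and $K_Y+2\Delta_Y$ is not nef. Since $\Delta_Y$ is nef, the cone theorem gives a $K_Y$-negative extremal ray $R$ such that
\begin{equation}\label{eq:ray}
-K_Y\cdot\ell>2\Delta_Y\cdot\ell\geq0\qquad\text{for every curve $\ell$ in $R$.}
\end{equation}

\emph{The ray $R$ is not of type E1 or E2.} Otherwise it contains a curve of degree at most $2$, and \eqref{eq:ray} gives $\Delta_Y\cdot R=0$. By \eqref{eq:Delta} the contraction is a simple blow-up, against the choice of $Y$.

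\emph{The ray $R$ is not of type E3--E5.} Otherwise any two points of its exceptional divisor $E$ are joined by a chain of curves of degree $1$ in $E$. By Lemma \ref{l:degree}, the set $B$ attached to $f$ would contain $E$ if it met $E$. So $f$ is an isomorphism over a neighborhood of $E$. The curves of $f^{-1}(E)$ are then numerically proportional in $X$, and $f^{-1}(E)$ is negative on them. This divisor is therefore exceptional for an extremal contraction of $X$, which sends it to a point. This contradicts the hypothesis.

Hence $R$ is of fiber type. It contains a curve meeting the affine variety $G$, so $\Delta_Y\cdot R>0$. By \eqref{eq:ray}, all curves in $R$ have degree at least $3$. This excludes conic bundles, as well as del Pezzo fibrations whose general fiber is not $\PP^2$. If $\rho(Y)=1$ we conclude by Corollary \ref{c:rho1}. Otherwise $Y$ is a $\PP^2$-bundle over a curve, which is $\PP^1$ since $Y$ is rational.

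By \eqref{eq:ray}, $\Delta_Y$ restricts to a line on a general fiber. Hence $\Delta_Y=S+F$, where $S$ is a prime divisor and $F$ is a fiber, and $\Delta_Y$ is the tautological divisor of a presentation $Y=\PP(\bigoplus_{i=1}^3\OO(d_i))$. All $d_i$ are non-negative because $\Delta_Y$ is nef. The largest one equals $1$, because $\Delta_Y-F=S$ has a section while $\Delta_Y-2F=S-F$ has none, by Lemma \ref{l:sections}. Therefore
\[
Y=\PP\big(\OO(1)^{\oplus r}\oplus\OO^{\oplus(3-r)}\big),\qquad -K_Y\sim3S+(5-r)F,
\]
with $1\leq r\leq3$, and $S$ is defined by the quotient by a summand $\OO(1)$. If $r=1$, then $Y$ is the blow-up of $\PP^3$ along a line and $\Delta_Y$ is the pull-back of a plane, against the choice of $Y$. The values $r=3$ and $r=2$ give (2) and (3).
\end{proof}

\subsection{Centers of a Fano tower}

It remains to find the Fano towers over the four models. We number the blow-ups starting from the model, and we keep the same name for a subvariety and for its strict transforms.

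\begin{lemma}\label{l:tower}
Let $X\to Y$ be a tower, with $X$ Fano.
\begin{enumerate}
\item Each center lies in exactly one boundary component $D$. The exceptional divisor has weight $a(D)-1$ if the center is a curve, and $a(D)-2$ if it is a point. In particular $a(D)\geq3$, respectively $a(D)\geq4$.
\item A curve which never becomes a center has positive degree at every stage. This applies to any curve lying in two boundary components.
\item Let $E$ be the exceptional divisor over a center which is a curve. Any later center which meets $E$ is a fiber of the ruled surface $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:weight} and Lemma \ref{l:weight}. Part (2) holds because passing to a strict transform does not increase the degree.

For (3), the fibers of $E$ have degree $1$. By Lemma \ref{l:degree}, a general one meets no later center. The strict transform $\widetilde E\subseteq X$ is negative on this fiber, so it is the exceptional divisor of an extremal contraction of $X$. By Theorem \ref{t:mori} we have $\rho(\widetilde E)\leq2=\rho(E)$. The birational morphism $\widetilde E\to E$ thus contracts no curve, and is an isomorphism. A center meeting $E$ in a non-empty finite set would create a contracted curve. Hence a center which meets $E$ is a curve in $E$. It misses the general fiber, so it is a fiber.
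\end{proof}

When using (2), recall that blowing up a smooth curve $Z$ lowers the degree of a smooth curve $\Gamma\neq Z$ by the length of $\Gamma\cap Z$.

\subsection{Towers over $\QQ$, $\PP^1\times\PP^2$ and $W$}

\begin{propo}\label{p:three}
Let $X$ be a Fano tower over one of the models $Y=\QQ$, $\PP^1\times\PP^2$ or $W$ of Proposition \ref{p:reduction}. Then $X$ is one of $\QQ$, $\II_{31}$, $\II_{34}$, $\III_{28}$, $\IV_{10}$, $\III_{31}$, $\IV_{11}$.
\end{propo}

\begin{proof}
All weights of $Y$ are at most $3$. By Lemma \ref{l:tower}(1), all centers are curves and all exceptional divisors have weight $2$. These divisors contain no center, so by Lemma \ref{l:tower}(3) they meet none. Hence $X$ is the blow-up of $Y$ along \emph{disjoint} smooth invariant curves $Z_1,\dots,Z_n$. Each of them lies in a single boundary component, which has weight $3$.

\emph{Case $Y=\QQ$.} By \S\ref{s:quadric}, the invariant curves are lines through one point. So $n\leq1$, and $X$ is $\QQ$ or $\II_{31}$.

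In the other two cases, $\Gamma=S\cap F$ is a line in $F\cong\PP^2$ and has degree $3$. Lemma \ref{l:tower}(2) gives
\begin{equation}\label{eq:Gamma}
\sum_j\operatorname{length}(\Gamma\cap Z_j)\leq2.
\end{equation}

\emph{Case $Y=\PP^1\times\PP^2$.} The group $G$ acts on both factors, by Theorem \ref{t:blanchard}. The stabilizer of a point in the open orbit of $\PP^2$ is one-dimensional, and it acts trivially on $\PP^2$ because $G$ is commutative. It therefore acts transitively on $\PP^1\setminus\{\infty\}$. As $Z_j$ is invariant and not contained in $F$, we get $Z_j=\PP^1\times\{q_j\}\subseteq S$. Then $n\leq2$ by \eqref{eq:Gamma}, and $X$ is $\II_{34}$, $\III_{28}$ or $\IV_{10}$.

\emph{Case $Y=W$.} The section $s$ given by the quotient $\OO_{\PP^1}$ is the $(-1)$-curve of $S\cong\FF_1$. It has normal bundle $\OO(-1)^{\oplus2}$ and degree $0$, so it is a center, say $Z_1$. Let $P$ be the blow-up of $W$ along $s$. Fiberwise projection from $s$ makes $P$ a $\PP^1$-bundle over $\PP^1\times\PP^1$, and the exceptional divisor $\Sigma$ is a section with normal bundle $\OO(-1,-1)$. Thus $P$ is $\III_{31}$, which settles the case $n=1$.

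In $P$, the surfaces $S$ and $F$ are the preimages of two rulings, and $\Gamma$ is their common fiber. A center $Z_j$ with $j\geq2$ lies in one of these ruled surfaces. It is not a fiber, since it misses $\Sigma$, so it meets $\Gamma$. As $s$ also meets $\Gamma$ in $W$, inequality \eqref{eq:Gamma} leaves only one possibility when $n\geq2$: we have $n=2$, and $Z_2$ is a section over a ruling, say $L=\{t\}\times\PP^1$.

Now perform the elementary transformation of $P$ along $Z_2$, that is, contract in $X$ the strict transform of the preimage of $L$. This presents $X$ as the blow-up of another $\PP^1$-bundle $P'$ over $\PP^1\times\PP^1$. The image $\Sigma'$ of $\Sigma$ is a section with normal bundle $\OO(-1,-1)\otimes\OO(L)=\OO(0,-1)$, and the center is the curve of $\Sigma'$ lying over $L$. Hence $P'=\PP^1\times\FF_1$, $\Sigma'=\PP^1\times e$, and the center is $\{t\}\times e$. So $X$ is $\IV_{11}$.
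\end{proof}

\subsection{Towers over $\PP^3$}

We shall use the following remark. Let $q$ be a point of a smooth curve $C$ in a smooth threefold. Blowing up $C$ and then the fiber over $q$ gives the same variety as blowing up $q$ and then the strict transform of $C$. Indeed, both are the blow-up of the product of the ideals of $C$ and $q$.

\begin{lemma}\label{l:P3}
Let $X$ be a Fano tower over $\PP^3$, and let $\Pi\subseteq\PP^3$ be the boundary plane. Then $X$ is obtained by blowing up $k\geq0$ distinct points of $\Pi$, and then at most one curve, which is the strict transform of a smooth curve $C\subseteq\Pi$.
\end{lemma}

\begin{proof}
At every stage, $\Pi$ is the only component of weight at least $4$. A center which is a point therefore lies on $\Pi$ and on no exceptional divisor. So we may assume that these centers $p_1,\dots,p_k\in\Pi$ are blown up first. Let $\Pi_1$ be the resulting strict transform of $\Pi$, and let $\lambda_j\subseteq\Pi_1$ be the $(-1)$-curve over $p_j$. It has degree $2$ and lies in two boundary components.

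Suppose that the tower continues. The exceptional planes have weight $2$, so the next center is the strict transform $C_1\subseteq\Pi_1$ of a plane curve $C$. Lemma \ref{l:tower}(2), applied to $\lambda_j$, gives $\mult_{p_j}(C)=C_1\cdot\lambda_j\leq1$. As $C_1$ is smooth, so is $C$. Let $E$ be the exceptional divisor over $C_1$. It has weight $3$.

We claim that all remaining centers are fibers of $E$. If not, let $Z$ be the first one which is not. The blow-ups between $C_1$ and $Z$ create only components of weight $2$. By Lemma \ref{l:tower}(1) and (3), $Z$ is disjoint from these components and from $E$, and it lies on $\Pi$. So $Z$ comes from a plane curve $C'$ whose strict transform in $\Pi_1$ is disjoint from $C_1$. Since $C$ and $C'$ meet in $\Pi$, both pass through some $p_j$. Then $\lambda_j$ meets both centers and its degree drops to at most $0$. This contradicts Lemma \ref{l:tower}(2).

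The fibers which are blown up lie over distinct points of $C\setminus\{p_1,\dots,p_k\}$, for otherwise one of them would lie in two boundary components. By the remark above, we may add these points to the $p_j$ instead.
\end{proof}

\begin{propo}\label{p:P3}
A Fano tower $X$ over $\PP^3$ is one of $\PP^3$, $\II_{28}$, $\II_{30}$, $\II_{33}$, $\II_{35}$, $\III_{23}$, $\III_{26}$, $\III_{30}$, $\IV_{12}$.
\end{propo}

\begin{proof}
Take $p_1,\dots,p_k$ and $C\in|\OO_\Pi(d)|$ as in the statement of Lemma \ref{l:P3}, and put $m_j=\mult_{p_j}(C)\in\{0,1\}$. If no curve is blown up, put $d=m_j=0$. The strict transform of $\Pi$ in $X$ is the blow-up of $\Pi$ at the $p_j$, with exceptional curves $\lambda_j$. If $h$ is the pull-back of a line, then $-K_X$ restricts on this surface to the ample class
\[
(4-d)h-\sum_j(2-m_j)\lambda_j .
\]
We intersect this class with strict transforms of lines.

If $k=0$, a line gives $d\leq3$. For $d=0,1,2,3$ we obtain $\PP^3$, $\II_{33}$, $\II_{30}$, $\II_{28}$.

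If $k=1$, a line through $p_1$ gives $d\leq1+m_1$. Hence $(d,m_1)$ is $(0,0)$, $(1,0)$, $(1,1)$ or $(2,1)$, and we obtain $\II_{35}$, $\III_{26}$, $\III_{30}$, $\III_{23}$.

If $k\geq2$, the line through $p_i$ and $p_j$ gives $d<m_i+m_j$ for all $i\neq j$. Hence $C$ is a line through all the points, and this line gives $3-k>0$. So $k=2$, and $X$ is $\IV_{12}$ by the remark above.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The listed threefolds are additive by Proposition \ref{p:existence}. Conversely, let $X$ be an additive Fano threefold. By Propositions \ref{p:point} and \ref{p:reduction}, either $X$ is one of $\II_{35}$, $\II_{36}$, $\III_{26}$, $\III_{27}$, $\III_{29}$, or it is a tower over one of the four models. In the latter case it belongs to the list by Propositions \ref{p:three} and \ref{p:P3}.
\end{proof}

\section{Further discussion and a question}\label{s:further}

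\subsection{The index in Picard number one}
The proof of Lemma \ref{l:weight} works in every dimension. If the boundary is irreducible, every non-zero linear form has a pole along it, so weight $2$ can only occur in dimension one. Hence a smooth projective additive variety of Picard number one and dimension at least two has Fano index at least $3$. This bound appears in \cite[\S2]{FM19} under the assumption that the variety of minimal rational tangents at a general point is smooth.

\subsection{Fano fourfolds}
In all dimensions, $K+2\Delta$ is either trivial or not nef. Our proof that $\Delta$ is nef, however, uses the absence of small contractions on smooth threefolds.

\begin{ques}
Which additive Fano fourfolds have a reduced boundary that is not nef?
\end{ques}

\end{document}
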